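\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\CK}{\mathcal K}
\newcommand{\CG}{\mathcal G}
\newcommand{\CF}{\mathcal F}
\newcommand{\CO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}

\begin{document}

\title[A short proof of the trichotomy for group relics]{A short proof of the trichotomy for group relics of algebraically closed valued fields}
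\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hasson--Onshuus--Pinzon theorem on strongly minimal group relics of ACVF. One argument covers the additive and the multiplicative groups, in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Marker and Pillay \cite{MP} showed that multiplication can be recovered from any non-locally modular reduct of the complex field that retains addition. Kowalski and Randriambololona \cite{KR} extended this to strongly minimal reducts of algebraically closed valued fields of characteristic $0$. Hasson and Sustretov \cite{HS} treated reducts of algebraic curves in any characteristic, without a valuation. Hasson, Onshuus and Pinzon \cite{HOP} then allowed both a valuation and positive characteristic, for expansions of groups resembling $(K,+)$ or $(K^*,\cdot)$. Their theorem supplies the field in the trichotomy of Castle, Hasson and Ye \cite{CHY} for definable relics of ACVF. The purpose of this paper is to give it a short proof.

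Let $\CK$ be an algebraically closed, non-trivially valued field with universe $K$. A structure is a \emph{$\CK$-relic} if its universe and basic relations are interpretable in $\CK$. It is a \emph{group relic} if it also expands a group. The resemblance mentioned above is the following.

\begin{definition}[\cite{HOP}]\label{D: equivalent}
Two interpretable groups $(G,\oplus)$ and $(H,*)$ are \emph{locally equivalent} if, over some set $A$ defining both, one can find independent generics $a_1,a_2$ of $G$ and independent generics $\alpha_1,\alpha_2$ of $H$ such that $a_1$, $a_2$ and $a_1\oplus a_2$ are interalgebraic over $A$ with $\alpha_1$, $\alpha_2$ and $\alpha_1*\alpha_2$, respectively.
\end{definition}

As in \cite[\S2.3]{HOP}, a generic element of an interpretable set is one of maximal dp-rank. For subsets of $K^n$ this is the usual notion.

\begin{introtheorem}[\cite{HOP}]\label{main}
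Let $\CG=(G,\oplus,\dots)$ be a strongly minimal group relic of $\CK$ that is not locally modular, with $G$ locally equivalent to $(K,+)$ or to $(K^*,\cdot)$. Then some field $F$ interpretable in $\CG$ is $\CK$-definably isomorphic to $(K,+,\cdot)$, and $\CG$ induces on $F$ only the structure of a pure algebraically closed field.
\end{introtheorem}

The plan goes back to Zilber, Rabinovich \cite{Ra}, and Marker and Pillay. One translates a plane curve $C\sub G^2$ so as to move each of its points to the origin. The relic detects tangency to these translates by counting intersection points, and their slopes yield a field configuration. The difficulty in positive characteristic is that the translates may first differ at some order $N>1$.

The proof in \cite{HOP} insists on slopes of order one. It produces them in the additive case. In the multiplicative case it may have to build a second group, by a separate group configuration, and start again. It also uses elimination of imaginaries in ACVF, structure theory of definable groups from \cite{MOS} and \cite{AH}, and first order substitutes for analyticity that transfer from complete models to saturated ones.

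We avoid all of these steps, by means of three changes.
\begin{enumerate}
\item \emph{We stay at order $N$.} Write $C_a$ for a translate whose suitably normalized $N$-th coefficient is $a$, and $U_a$ for the pointwise difference of $C_a$ and $C_0$. Then the pointwise sum of $C_b$ and $U_a\circ U_1^{-1}\circ U_t$ agrees with $C_{at+b}$ up to and including order $N$. This gives both field operations at once, for every $N$ and for both group laws.
\item \emph{We use a single infinitesimal translation.} It is made in the algebraic closure of $K((\eps))$, an elementary extension of $\CK$ in which all formal power series over $K$ converge at infinitesimals. Intersection theory then amounts to formal Weierstrass preparation. Tangency is tested at one infinitesimal point, so singular branches need no special care.
\item \emph{We do not classify $G$.} Local equivalence directly embeds a small ball in $G$ as a subgroup, and this is enough.
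\end{enumerate}

Several ingredients are borrowed. Higher order slopes are used in \cite{HS}, and composing one difference of translates with the inverse of another is the device of the additive case in \cite[\S7]{HOP}, whose strategy comes from \cite{HS}. Lifting the standard field configuration from a ball of slopes follows \cite[\S3.5]{KR}; see also \cite[Lemma 2.4]{EHP}. Counting infinitesimally close points to measure multiplicity is classical, and familiar from Zariski geometries \cite{HZ}. Beyond basic algebra and model theory we quote three results, Facts \ref{F: fields}, \ref{F: curve} and \ref{F: configuration}. All three are also quoted in \cite{HOP}. We use no result proved in \cite{HOP}, \cite{HS} or \cite{CHY}.

\subsection{Structure of the paper}
Section \ref{S: background} states the quoted results and introduces the infinitesimals. Section \ref{S: local} finds a ball in $G$ and expands the curve $C$ in power series. Section \ref{S: tangency} shows that the relic detects tangency, and Section \ref{S: field} constructs the field. The last section identifies the field and its induced structure.

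\section{Background and preliminaries}\label{S: background}

We pass to a sufficiently saturated and strongly homogeneous elementary extension of $\CK$, and return to the original model in Section \ref{S: conclusion}. The letter $M$ denotes a small elementary submodel over which the relic is defined. \textbf{Unless $\CG$ is mentioned, ``definable'' means definable in $\CK^{eq}$ with parameters.} We write $\acl_\CG$ and $\rk$ for algebraic closure and Morley rank in $\CG$. Let $p$ be the characteristic of $K$ if that is positive, and $p=1$ otherwise.

\subsection{Preliminaries on ACVF}\label{ss: ACVF}
Let $v$ be the valuation and $\CO$ the valuation ring. Quantifier elimination says that a definable subset of $K^n$ is a Boolean combination of conditions $v(g)\le v(h)$, with $g,h$ polynomials; see \cite[\S7]{HHM}. We use its standard consequences freely.

Embeddings between valued subfields of models are partial elementary maps. For a tuple $\alpha$ from $K$, the field $M(\alpha)^{alg}$ is an elementary submodel, so dimension is transcendence degree. An infinite definable subset of $K$ contains a ball. On an irreducible variety $V$, the truth value of a quantifier-free formula is locally constant away from the zeros of those of its polynomials that do not vanish identically on $V$.

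We also use that $K$ has dp-rank $1$ \cite{DGL}. Recall that dp-rank is preserved under interalgebraicity, and that a product of two infinite sets has dp-rank at least $2$ \cite[\S4.2]{Si}.

\begin{fact}[{\cite[6.23]{HR}}]\label{F: fields}
An infinite field interpretable in $\CK$ is definably isomorphic to $K$ or to the residue field.
\end{fact}

\subsection{Plane curves and field configurations}
A strongly minimal group is abelian. For $C\sub G^2$ and $z\in G^2$, put $C\ominus z=\{w\ominus z:w\in C\}$. If $C$ is strongly minimal in $\CG$, its stabilizer is
\[
\Stab(C)=\{z\in G^2: C\cap(C\ominus z)\text{ is infinite}\}.
\]
It is infinite exactly when $C$ is a coset of a definable subgroup, up to a finite set. Non-local modularity enters only through the following well known fact; see \cite[Theorem 7.2]{CH} or \cite{EHP}.

\begin{fact}\label{F: curve}
A strongly minimal expansion of a group $G$ that is not locally modular defines a strongly minimal set $C\sub G^2$ with finite stabilizer.
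\end{fact}

Both projections of such a $C$ are finite-to-one. Otherwise $C$ would be a horizontal or vertical line, up to a finite set.

The next fact is Hrushovski's field configuration theorem; see \cite[Theorem 5.4.5]{Pi} and \cite[Theorem 3.27]{Po}.

\begin{fact}\label{F: configuration}
Let $g_1,g_2,g_3,x_1,x_2,x_3$ be tuples in a saturated strongly minimal structure. Call the triples $(g_1,g_2,g_3)$, $(g_1,x_1,x_2)$, $(g_2,x_2,x_3)$ and $(g_3,x_1,x_3)$ \emph{lines}. Suppose that:
\begin{enumerate}
\item each $g_i$ has rank $2$, each $x_i$ has rank $1$, and the six tuples together have rank $5$;
\item any two of the tuples, and any three that do not form a line, are independent;
\item the first line has rank $4$ and the others have rank $3$;
\item on each line $(g_i,x_j,x_k)$, the tuple $g_i$ is interalgebraic with the canonical base of $\mathrm{stp}(x_jx_k/g_i)$.
\end{enumerate}
Then the structure interprets a strongly minimal field.
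\end{fact}

\subsection{Infinitesimals and power series}
Let $L$ be the algebraic closure of the Laurent series field $K((\eps))$. The $\eps$-adic valuation extends uniquely to $L$. Let $R$ be its valuation ring, $\m$ the maximal ideal, and $\st:R\to K$ the residue map. We call the elements of $\m$ \emph{infinitesimals}, and $\m^n$ always denotes a Cartesian power.

We make $L$ a model of ACVF by giving it the valuation ring $\CO_L=\st^{-1}(\CO)$. Then $\CK\prec L$, and the two models have the same residue field. As $\m\sub\CO_L\sub R$, the valuation topology of $L$ is the $\eps$-adic topology.

For a set $X$ definable in $\CK$, write $X(L)$ for its extension to $L$. The bare symbol $X$ refers to the points in $\CK$. If $X$ is finite then $X(L)=X$. A definable $X\sub K^n$ is a neighbourhood of $a\in K^n$ if and only if $a+\m^n\sub X(L)$. Indeed, $\m$ lies in every ball about $0$ defined over $K$, and it contains the ball $\eps\CO_L$ of $L$.

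Every finite extension of $K((\eps))$ is complete and has the form $K((s))$ with $s\in\m$. Hence every series in $K[[s]][[T]]$ converges at each point of $\m$. We write $\ord$ for the order of vanishing of a series at $T=0$.

\begin{lemma}\label{L: roots}
Let $\Theta\in K[[s]][[T]]$, and suppose that its reduction $\overline\Theta\in K[[T]]$ modulo $s$ is non-zero.
\begin{enumerate}
\item If $\ord\overline\Theta>0$, then $\Theta$ has a root in $\m$.
\item If $\ord\overline\Theta>\ord\Theta$, then $\Theta$ has a non-zero root in $\m$.
\end{enumerate}
In particular, a non-zero series $\gamma\in TK[[T]]$ maps $\m$ onto $\m$.
\end{lemma}

\begin{proof}
By Weierstrass preparation \cite[IV, \S9]{La}, $\Theta$ is a unit times a monic polynomial of degree $\ord\overline\Theta$ whose lower coefficients lie in $\m$. The roots of this polynomial lie in $\m$, which proves (1). For (2), apply (1) to $\Theta/T^{\ord\Theta}$. For the last assertion, apply (1) to $\gamma-y$ with $y\in\m$.
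\end{proof}

An \emph{arc} is a pair $\gamma=(\gamma_1,\gamma_2)$ of series in $TK[[T]]$ with $\gamma_1\ne0$. Note that $\gamma_1(\delta)\ne0$ for every non-zero $\delta\in\m$.

\begin{lemma}\label{L: arcs}
Let $X\sub K^2$ be definable and $(x,y)\in X(L)\cap\m^2$, with $x\ne0$. Then $(x,y)=\gamma(s)$ for some arc $\gamma$ and some $s\in\m$, and $\gamma(\delta)\in X(L)$ for all non-zero $\delta\in\m$.
\end{lemma}

\begin{proof}
Choose a finite extension $K((s))$ of $K((\eps))$ containing $x$ and $y$, and expand them in $s$ to obtain $\gamma$. Substituting $\delta$ for $s$ is an embedding $K((s))\to L$ over $K$. It respects $R$ and $\st$, hence $\CO_L$, so it is a partial elementary map.
\end{proof}

\begin{lemma}\label{L: series}
Let $\{f_z\}$ be a definable family of functions from a ball about $0$ to $K$, each continuous at $0$ with $f_z(0)=0$. There are a power $q$ of $p$ and series $P_z\in XK[[X]]$ such that $f_z(x)^q=P_z(x)$ for all $z$ and all $x\in\m$.
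\end{lemma}

\begin{proof}
The graphs have quantifier-free definitions by polynomials over $K$ of degree at most some fixed $d$. A graph has empty interior, so each of its points in $L$ is a zero of one of the non-zero polynomials involved. Thus $\eta=f_z(\eps)$ has degree at most $d$ over $K((\eps))$.

Every automorphism of $L$ over $K((\eps))$ preserves $R$ and $\st$, hence $\CO_L$, and so fixes $\eta$. Therefore $\eta$ is purely inseparable over $K((\eps))$. Continuity gives $\eta\in\m$. With $q=p^d$ we can then write $\eta^q=P_z(\eps)$, where $P_z\in XK[[X]]$. Now substitute any non-zero $x\in\m$ for $\eps$, as in the proof of Lemma \ref{L: arcs}.
\end{proof}

\begin{definition}
A point $(a,b)$ of $X\sub K^n\times K^m$ is \emph{regular} if, for every sufficiently small ball $V\sub K^m$ about $b$, the fibre $X_x$ meets $V$ in exactly one point for all $x$ in some neighbourhood of $a$.
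\end{definition}

This is a first order condition. It implies that near $(a,b)$ the set $X$ is the graph of a function, defined on a neighbourhood of $a$ and continuous at $a$. We include a proof of the following standard lemma.

\begin{lemma}\label{L: generic}
Let $X\sub K^n\times K^m$ be $M$-definable, with all fibres $X_x$ finite. If $(\alpha,b)\in X$ and the coordinates of $\alpha$ are algebraically independent over $M$, then $(\alpha,b)$ is regular.
\end{lemma}

\begin{proof}
Let $\alpha'\in\alpha+\m^n$. Sending $\alpha$ to $\alpha'$ defines an $M$-embedding $\sigma:M(\alpha)\to R$ with $\st\circ\,\sigma=\mathrm{id}$. It extends to $M(\alpha)^{alg}$ with the same property, one element at a time. Indeed, if $\theta$ has minimal polynomial $g$ over the current domain, then $\sigma(g)$ splits over $R$ and reduces to $g$, so one of its roots reduces to $\theta$.

Such a $\sigma$ preserves the valuation ring, so it is elementary and $X(L)_{\alpha'}=\sigma(X_\alpha)$. Hence, if $V$ is a ball isolating $b$ in $X_\alpha$, the fibre over $\alpha'$ meets $V(L)$ exactly once. This holds for all $\alpha'\in\alpha+\m^n$, and therefore on a neighbourhood of $\alpha$.
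\end{proof}

\section{Local coordinates on the group}\label{S: local}

\textbf{In the rest of the paper $\CG$ satisfies the hypotheses of Theorem \ref{main}.}

\subsection{A ball inside $G$}
The first argument is in the spirit of the local isomorphisms of \cite{HP}.

\begin{proposition}\label{P: ball}
There are $\kappa\in\{0,1\}$ and a ball $B\sub K$ about $0$ such that $B$ is a group under $(x,y)\mapsto x+y+\kappa xy$ and embeds definably in $G$.
\end{proposition}

\begin{proof}
Let $(H,*)$ be $(K,+)$ or $(K^*,\cdot)$, and take $A$, $a_i$ and $\alpha_i$ as in Definition \ref{D: equivalent}. Put $a_3=a_1\oplus a_2$ and $\alpha_3=\alpha_1*\alpha_2$. Choose $M$, with $A\sub M^{eq}$, over which $\alpha_1,\alpha_2$ remain algebraically independent. Let $\pi:Y\to G$ be an $M$-definable surjection with $Y\sub K^m$.

Since $a_i$ is algebraic over the model $M(\alpha_i)^{alg}$, it equals $\pi(b_i)$ for a tuple $b_i$ from that model. By interalgebraicity, $(\alpha_i,b_i)$ belongs to an $M$-definable set $X_i\sub H\times Y$ on which both $(x,y)\mapsto x$ and $(x,y)\mapsto\pi(y)$ are finite-to-one. By Lemma \ref{L: generic}, near $(\alpha_i,b_i)$ the set $X_i$ is the graph of a function $s_i$. Apply the same lemma to the set of tuples $(x_1,x_2;y_1,y_2,y_3)$ satisfying
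\[
(x_1,y_1)\in X_1,\quad (x_2,y_2)\in X_2,\quad (x_1*x_2,y_3)\in X_3,\quad \pi(y_1)\oplus\pi(y_2)=\pi(y_3).
\]
By continuity, the resulting function has components $s_1(x_1)$, $s_2(x_2)$ and $s_3(x_1*x_2)$ near $(\alpha_1,\alpha_2)$.

The finite-to-one maps $\iota_i(h)=\pi(s_i(\alpha_i*h))\ominus a_i$ therefore satisfy
\[
\iota_1(h)\oplus\iota_2(h')=\iota_3(h*h')
\]
for $h,h'$ near the identity. Each sends the identity of $H$ to that of $G$. Taking $h$ or $h'$ to be the identity shows that the three maps agree near it. Small balls about the identity are subgroups of $H$, so on one of them we have a homomorphism with finite kernel. On a smaller one it is injective. In the multiplicative case, use the coordinate $x=h-1$.
\end{proof}

\textbf{We identify $B$ with its image in $G$.} On $B$ we thus have
\[
x\oplus y=x+y+\kappa xy,\qquad x\ominus y=\frac{x-y}{1+\kappa y}.
\]
We apply these formulas to power series as well. Both operations commute with $x\mapsto x^p$. The set $\m$ is now a subgroup of $G(L)$, and $\m\cap G=\{0\}$.

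The next argument is adapted from \cite[\S2.3]{HOP}.

\begin{lemma}\label{L: coset}
Every infinite definable $Y\sub G$ meets some coset of $B$ in an infinite set.
\end{lemma}

\begin{proof}
Otherwise $\oplus:Y\times B\to G$ is finite-to-one, so $G$ has dp-rank at least $2$. But the generic $a_1$ of $G$ is interalgebraic with an element of $K$, so $G$ has dp-rank $1$.
\end{proof}

\subsection{The curve and its coefficients}\label{ss: coefficients}
Take $C$ as in Fact \ref{F: curve}. Call $z\in C$ \emph{regular} if the origin is a regular point of $(C\ominus z)\cap B^2\sub K^2$.

\begin{lemma}
All but finitely many points of $C$ are regular.
\end{lemma}

\begin{proof}
Suppose that the definable set of non-regular points is infinite. Both projections of $C$ are finite-to-one, so we can apply Lemma \ref{L: coset} to each coordinate in turn. This gives a coset $h\oplus B^2$ containing infinitely many non-regular points. Translations of $B$ are homeomorphisms, so $X=(C\ominus h)\cap B^2$ has infinitely many non-regular points. By saturation, one of them has first coordinate transcendental over a small model defining $X$. This contradicts Lemma \ref{L: generic}.
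\end{proof}

Deleting finitely many points does not affect the regularity of the others. \textbf{We may therefore assume that all points of $C$ are regular, that $(0,0)\in C$, and that $C$ is definable without parameters in $\CG$.} Put $C_B=C\cap B^2$. This is a definable subset of $K^2$ of dimension $1$.

For $z\in C$ and $x\in B$, let $f_z(x)$ be the element of largest valuation in $(C\ominus z)_x\cap B$ if there is a unique such element, and $0$ otherwise. By regularity, $f_z$ is continuous at $0$ and its graph agrees with $C\ominus z$ near the origin. Lemma \ref{L: series} provides $q$ and series $P_z=\sum_{n\ge1}c_n(z)X^n$ such that
\begin{equation}\label{E: local}
z\oplus(x,y)\in C(L)\iff y=f_z(x)\iff y^q=P_z(x)\qquad(z\in C,\ x,y\in\m).
\end{equation}
Each $c_n:C\to K$ is definable, by the recursion
\begin{equation}\label{E: limit}
c_n(z)=\lim_{x\to0}x^{-n}\Bigl(f_z(x)^q-\sum_{i<n}c_i(z)x^i\Bigr).
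\end{equation}
Indeed, \eqref{E: limit} is a first order statement. It holds in $L$, whose topology is $\eps$-adic, and hence in $\CK$.

\section{Intersections and tangency}\label{S: tangency}

We regard subsets of $G^2$ as multivalued functions. Thus $D\circ D'$ is the composition with $D'$ applied first, and $D^{-1}$ is obtained by exchanging the coordinates. The pointwise sum is
\[
D\boxplus D'=\{(x,y\oplus y'):(x,y)\in D,\ (x,y')\in D'\},
\]
and the pointwise difference $D\boxminus D'$ is defined likewise.

\begin{definition}
A $\CG$-definable set $D\sub G^2$ is \emph{admissible} if all its fibres $D_x$ are finite and, for every $w\in D$ and $x\in\m$, there is $y\in\m$ with $w\oplus(x,y)\in D(L)$.
\end{definition}

Taking $x=\eps$ and applying Lemma \ref{L: arcs} to $(D\ominus w)\cap B^2$, we obtain an arc $\gamma$ with $w\oplus\gamma(\delta)\in D(L)$ for all $\delta\in\m$. We call this an \emph{arc of $D$ at $w$}.

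\begin{lemma}\label{L: admissible}
Translates of $C$ are admissible. Admissible sets are closed under $\boxplus$, $\boxminus$ and $\circ$. If $D$ is admissible and $D^{-1}$ has finite fibres, then $D^{-1}$ is admissible.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{E: local}. The second is immediate from the definition, as $\m$ is a subgroup of $G(L)$. For the third, let $\gamma$ be an arc of $D$ at $w$. If $\gamma_2$ were zero, a fibre of $D^{-1}$ would be infinite. So $\gamma_2$ maps $\m$ onto $\m$, by Lemma \ref{L: roots}.
\end{proof}

We now show that if $D$ agrees with $C\ominus z$ up to and including order $N$, then $\CG$ can recover $z$ from $D$ up to finitely many choices.

\begin{proposition}\label{P: tangency}
Let $N\ge1$ and $z\in C_B$, and assume that $c_N$ takes the value $c_N(z)$ only finitely often on $C_B$. Let $D$ be admissible and $\CG$-definable over a tuple $d$. Suppose that $D(L)$ contains a point $(x_0,y_0)\in\m^2$ with $x_0\neq0$ and
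\[
y_0^q-P_z(x_0)\in x_0^N\m.
\]
Then $z\in\acl_\CG(d)$.
\end{proposition}

\begin{proof}
Suppose not, so that $z$ is $\CG$-generic in $C$ over $d$. Then $I=D\cap(C\ominus z)$ is finite. Otherwise $D$ would contain, up to a finite set, the translate $C\ominus u$ for every $u\in C$ generic over $d$. Since $\Stab(C)$ is finite, infinitely many of these translates have pairwise finite intersections. This is impossible, as $\rk D\le1$.

Put
\[
z'=z\oplus(\eps,f_z(\eps))\in C_B(L),\qquad I'=D(L)\cap(C(L)\ominus z').
\]
The point $z'$ does not lie in $G^2$, so it too is generic in $C$ over $d$, in the elementary extension $\CG(L)$ of $\CG$. By strong minimality, $z$ and $z'$ have the same type over $d$ in $\CG(L)$. Hence $I$ and $I'$ have the same finite number of points other than the origin.

We will find a point of $I'$ in $w\oplus\m^2$ for every non-zero $w\in I$, and a further non-zero point of $I'$ in $\m^2$. These cosets are pairwise disjoint, so this is a contradiction.

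For $w\in C\ominus z$ set
\[
\Phi_w(X)=P_{z\oplus w}(X\oplus\eps)\ominus P_z(\eps)\in K[[\eps]][[X]].
\]
Its reduction modulo $\eps$ is $P_{z\oplus w}$. Applying \eqref{E: local} at the point $z\oplus w$ gives
\begin{equation}\label{E: moved}
w\oplus(x,y)\in C(L)\ominus z'\iff y^q=\Phi_w(x)\qquad(x,y\in\m).
\end{equation}

\emph{No intersection point is lost.} Let $w\in I$, let $\gamma$ be an arc of $D$ at $w$, and put $\Theta=\Phi_w(\gamma_1)-\gamma_2^q$. Its reduction $\overline\Theta=P_{z\oplus w}(\gamma_1)-\gamma_2^q$ has no constant term. It is non-zero, since otherwise \eqref{E: local} would put $w\oplus\gamma(\eps)$ in $I(L)=I$. By Lemma \ref{L: roots}(1), $\Theta$ has a root $\delta\in\m$. By \eqref{E: moved}, $w\oplus\gamma(\delta)\in I'$.

\emph{A point is gained near the origin.} By \eqref{E: moved} with $w=0$, we have $f_{z'}(x)^q=\Phi_0(x)$ for all $x\in\m$. Reading \eqref{E: limit} in $L$, we see that the coefficient of $X^N$ in $\Phi_0$ is $c_N(z')$. This differs from $c_N(z)$, because a finite fibre of $c_N$ on $C_B$ acquires no new points in $L$. Thus
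\begin{equation}\label{E: order}
\ord(\Phi_0-P_z)\le N.
\end{equation}
Apply Lemma \ref{L: arcs} to $D\cap B^2$ to write $(x_0,y_0)=\gamma(s)$, and put $\Theta=\Phi_0(\gamma_1)-\gamma_2^q$. As before, $\overline\Theta=P_z(\gamma_1)-\gamma_2^q$ is non-zero. The hypothesis says that $\overline\Theta(s)\in\gamma_1(s)^N\m$, so
\[
\ord\overline\Theta>N\ord\gamma_1.
\]
On the other hand, $\Theta-\overline\Theta=(\Phi_0-P_z)(\gamma_1)$ has order at most $N\ord\gamma_1$, by \eqref{E: order}. Hence $\ord\Theta<\ord\overline\Theta$. By Lemma \ref{L: roots}(2), $\Theta$ has a non-zero root $\delta\in\m$. Then $\gamma(\delta)$ is a non-zero point of $I'\cap\m^2$.
\end{proof}

\section{Slopes of order $N$ and a field configuration}\label{S: field}

\subsection{A ball of slopes}
The map $z\mapsto P_z$ is finite-to-one. Indeed, if $P_z=P_u$, then $C\ominus z$ and $C\ominus u$ share the new point $(\eps,f_z(\eps))$ in $L$. Their intersection is then infinite, so $z\ominus u\in\Stab(C)$.

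By saturation $|C_B|>2^{\aleph_0}$, so some $c_n$ takes infinitely many values on $C_B$. \textbf{Let $N$ be the least such $n$.} The map $(c_1,\dots,c_{N-1})$ has finitely many fibres in $C_B$, and on one of them, say $S$, the function $c_N$ has infinite image. (If $N=1$, then $S=C_B$.) Since $\dim C_B=1$, only finitely many fibres of $c_N$ on $C_B$ are infinite. So $c_N(S)$ contains a ball $c+e\CO$, with $e\ne0$, each of whose points has finitely many preimages in $C_B$.

For each $a\in\CO$ choose $z_a\in S$ with $c_N(z_a)=c+ea$. Abbreviate $f_{z_a}$ and $P_{z_a}$ to $f_a$ and $P_a$. Then
\begin{equation}\label{E: jets}
P_a\equiv P_0+eaX^N\pmod{X^{N+1}}.
\end{equation}
Put $C_a=C\ominus z_a$ and $U_a=C_a\boxminus C_0$.

If the fibre of $U_a^{-1}$ over some $y\in G$ is infinite, then $z_a\ominus z_0\oplus(0,y)\in\Stab(C)$. This leaves finitely many possibilities for the first coordinate of $z_a$, and hence for $a$. After multiplying $e$ by a suitable unit of $\CO$ and reindexing, \textbf{we may assume that $U_1^{-1}$ has finite fibres.}

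\begin{proposition}\label{P: affine}
For all $a,t,b\in\CO$, we have $z_{at+b}\in\acl_\CG(z_0,z_1,z_a,z_t,z_b)$.
\end{proposition}

\begin{proof}
By Lemma \ref{L: admissible}, the set
\[
D=C_b\boxplus\bigl(U_a\circ U_1^{-1}\circ U_t\bigr)
\]
is admissible. It is $\CG$-definable over the five listed points.

For $r\in\CO$, the set $U_r(L)$ contains the graph of $u_r=f_r\ominus f_0:\m\to\m$. The function $u_r^q$ is given by the series $(P_r-P_0)/(1+\kappa P_0)$, so \eqref{E: jets} yields
\begin{equation}\label{E: leading}
u_r(x)^q\in(er+\m)\,x^N\qquad(x\in\m).
\end{equation}
For $r=1$ the series is non-zero, so $u_1$ is surjective by Lemma \ref{L: roots}. Choose $\xi\in\m$ with $u_1(\xi)=u_t(\eps)$. Applying \eqref{E: leading} to both sides gives $\xi^N\in(t+\m)\,\eps^N$. Applying it once more gives
\[
u_a(\xi)^q\in(eat+\m)\,\eps^N.
\]
Let $y=f_b(\eps)\oplus u_a(\xi)$. Then $(\eps,y)\in D(L)$, and modulo $\eps^N\m$ we have
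\[
y^q=P_b(\eps)+\bigl(1+\kappa P_b(\eps)\bigr)u_a(\xi)^q\equiv P_b(\eps)+eat\,\eps^N\equiv P_{at+b}(\eps).
\]
Now apply Proposition \ref{P: tangency} with $z=z_{at+b}$.
\end{proof}

\begin{remark}
The case $N>1$ does occur. In characteristic $p>1$, consider the curve $y=x+x^{p+1}$ in $(K^*)^2$. We can take $q=1$, and the series at the point with first coordinate $t$ is $X+\tau X^p+\tau X^{p+1}$, where $\tau=t^p/(1+t^p)$. All first order slopes equal $1$, and $N=p$. This is the situation in which \cite[\S8]{HOP} constructs a second group.
\end{remark}

\subsection{The field configuration}

\begin{proposition}\label{P: field}
The structure $\CG$ interprets a strongly minimal field.
\end{proposition}

\begin{proof}
Name $z_0$ and $z_1$ in $\CG$. Choose $M$ containing $c$, $e$ and all parameters needed for $\CG$ and for the embedding of $B$. Write $\td$ for transcendence degree over $M$. Each $z_a\in K^2$ is interalgebraic with $a$ over $M$.

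For tuples $u,u'$ of points of $C_B$ we have
\begin{equation}\label{E: ranks}
\td(u/u')\le\rk(u/u').
\end{equation}
Indeed, $C$ is strongly minimal, so $u$ is $\CG$-algebraic over $u'$ together with $\rk(u/u')$ of its own points. It is then algebraic over these and $M$ in the field sense, and each point of $C_B$ has transcendence degree at most $1$.

Choose $a_1,b_1,a_2,b_2,t_1\in\CO$ algebraically independent over $M$, and set
\[
a_3=a_2a_1,\qquad b_3=a_2b_1+b_2,\qquad t_2=a_1t_1+b_1,\qquad t_3=a_2t_2+b_2=a_3t_1+b_3.
\]
The pairs $(a_i,b_i)$ and the elements $t_i$ form the standard configuration of the affine group acting on the line. They satisfy (1)--(3) of Fact \ref{F: configuration} for transcendence degree. Hence so do
\[
g_i=(z_{a_i},z_{b_i}),\qquad x_i=z_{t_i}\qquad(i=1,2,3).
\]
Let $u$ list these nine points. By Proposition \ref{P: affine}, $u\in\acl_\CG(g_1,g_2,x_1)$, so $\rk(u)\le5$. For any subtuple $u'$ of $u$, inequality \eqref{E: ranks} gives
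\[
5=\td(u')+\td(u/u')\le\rk(u')+\rk(u/u')\le5.
\]
Thus $\rk(u')=\td(u')$, and (1)--(3) hold in $\CG$.

It remains to check (4). Consider a line $(g_i,x_j,x_k)$. Here $t_k=a_it_j+b_i$, and $a_i,b_i,t_j$ are algebraically independent over $M$. Let $\beta\in\acl^{eq}_\CG(g_i)$ be the canonical base in question, so that $\rk(x_jx_k/\beta)=1$. Choose an automorphism $\sigma$ of $\CK$ over the model $M(a_i,b_i)^{alg}$ such that $\sigma(t_j)$ is transcendental over $M(a_i,b_i,t_j)$. It induces an automorphism of $\CG$ fixing $\beta$. Two points determine an affine line, so
\[
4=\td(t_j,t_k,\sigma t_j,\sigma t_k)\le\rk(x_j,x_k,\sigma x_j,\sigma x_k)\le\rk(\beta)+2.
\]
Hence $\rk(\beta)=2=\rk(g_i)$, and $g_i$ is algebraic over $\beta$. Fact \ref{F: configuration} now applies.
\end{proof}

\section{Conclusion}\label{S: conclusion}

In \cite{KR} and \cite{HOP}, purity of the field is deduced from a theorem of Hrushovski \cite{Hr}. The case needed has a brief direct proof, which we include without any claim of novelty.

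\begin{lemma}\label{L: pure}
Let $\CF$ be a strongly minimal expansion of $(K,+,\cdot)$ whose definable sets are all definable in $\CK$. Then every $\CF$-definable subset of $K^n$ is constructible.
\end{lemma}

\begin{proof}
First let $Z$ be a smooth irreducible projective curve, and let $X\sub Z$ be $\CF$-definable with an interior point $o$ for the valuation topology. We claim that $X$ is cofinite. By Riemann--Roch there is a non-constant rational function $\varphi$ on $Z$ whose only pole is $o$. Every point of $Z(L)$ at which $\varphi$ equals $1/\eps$ specializes under $\st$ to a pole. It is thus infinitesimally close to $o$, and lies in $X(L)$. The $\CF$-definable set $\{t\in K:\varphi^{-1}(t)\sub X\}$ therefore acquires the new point $1/\eps$ in $L$. So it is infinite, hence cofinite, and the claim follows.

Now let $X$ be an $\CF$-definable subset of an irreducible affine variety $V$. Suppose that $X$ and $V\setminus X$ are both Zariski dense. By Section \ref{ss: ACVF}, each has an interior point in $V$. Join these two points by an irreducible curve in $V$ \cite[\S6]{Mu}, and pull both sets back to its smooth projective model. We obtain two disjoint $\CF$-definable sets with interior points, contrary to the claim. So one of $X$ and $V\setminus X$ lies in a proper Zariski closed subset of $V$, and we finish by induction on $\dim V$.
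\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be the strongly minimal field given by Proposition \ref{P: field}. Like any strongly minimal set interpretable in $\CG$, it is in $\CG$-definable finite-to-finite correspondence with $G$, up to finite sets. Since $G(L)\ne G$, it follows that $F(L)\ne F$. The residue field does not grow from $\CK$ to $L$, so $F$ is not definably isomorphic to it. By Fact \ref{F: fields}, $F$ is definably isomorphic to $K$.

The field and the isomorphism are given by formulas with parameters, in $\CG$ and in $\CK$ respectively. Morley rank is definable in $\CG$. So it is a first order condition on the parameters that these formulas define a field of rank $1$ and an isomorphism onto $K$. We may therefore take the parameters in the original model. The resulting field, again denoted $F$, is strongly minimal, as is every field of Morley rank $1$.

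Finally, transport the $\CG$-induced structure on $F$ to $K$ along the isomorphism. By Lemma \ref{L: pure}, all its definable sets are constructible, and this passes to the original model by elementarity. Thus $F$ is a pure algebraically closed field.
\end{proof}

\begin{thebibliography}{HHM}

\bibitem[AH]{AH} J. P. Acosta L\'opez and M. Hils, \emph{One-dimensional commutative groups definable in algebraically closed valued fields and in pseudo-local fields}, arXiv:2112.00430.

\bibitem[CH]{CH} B. Castle and A. Hasson, \emph{Very ampleness in strongly minimal sets}, Model Theory \textbf{3} (2024), 213--258.

\bibitem[CHY]{CHY} B. Castle, A. Hasson and J. Ye, \emph{Zilber's trichotomy in Hausdorff geometric structures}, arXiv:2405.02209.

\bibitem[DGL]{DGL} A. Dolich, J. Goodrick and D. Lippel, \emph{Dp-minimality: basic facts and examples}, Notre Dame J. Form. Log. \textbf{52} (2011), 267--288.

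\bibitem[EHP]{EHP} P. Eleftheriou, A. Hasson and Y. Peterzil, \emph{Strongly minimal groups in o-minimal structures}, J. Eur. Math. Soc. \textbf{23} (2021), 3351--3418.

\bibitem[HHM]{HHM} D. Haskell, E. Hrushovski and D. Macpherson, \emph{Stable domination and independence in algebraically closed valued fields}, Lecture Notes in Logic 30, Cambridge University Press, 2008.

\bibitem[HOP]{HOP} A. Hasson, A. Onshuus and S. Pinzon, \emph{Strongly minimal group relics of algebraically closed valued fields}, arXiv:2401.14618.

\bibitem[HS]{HS} A. Hasson and D. Sustretov, \emph{Incidence systems on Cartesian powers of algebraic curves}, J. Eur. Math. Soc. \textbf{27} (2025), 1055--1105.

\bibitem[Hr]{Hr} E. Hrushovski, \emph{Strongly minimal expansions of algebraically closed fields}, Israel J. Math. \textbf{79} (1992), 129--151.

\bibitem[HP]{HP} E. Hrushovski and A. Pillay, \emph{Groups definable in local fields and pseudo-finite fields}, Israel J. Math. \textbf{85} (1994), 203--262.

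\bibitem[HR]{HR} E. Hrushovski and S. Rideau-Kikuchi, \emph{Valued fields, metastable groups}, Selecta Math. (N.S.) \textbf{25} (2019), Paper No. 47.

\bibitem[HZ]{HZ} E. Hrushovski and B. Zilber, \emph{Zariski geometries}, J. Amer. Math. Soc. \textbf{9} (1996), 1--56.

\bibitem[KR]{KR} P. Kowalski and S. Randriambololona, \emph{Strongly minimal reducts of valued fields}, J. Symb. Log. \textbf{81} (2016), 510--523.

\bibitem[La]{La} S. Lang, \emph{Algebra}, revised 3rd ed., Springer, 2002.

\bibitem[MP]{MP} D. Marker and A. Pillay, \emph{Reducts of $(\mathbb C,+,\cdot)$ which contain $+$}, J. Symb. Log. \textbf{55} (1990), 1243--1251.

\bibitem[MOS]{MOS} S. Montenegro, A. Onshuus and P. Simon, \emph{Stabilizers, $\mathrm{NTP}_2$ groups with f-generics, and PRC fields}, J. Inst. Math. Jussieu \textbf{19} (2020), 821--853.

\bibitem[Mu]{Mu} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

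\bibitem[Pi]{Pi} A. Pillay, \emph{Geometric stability theory}, Oxford Logic Guides 32, Oxford University Press, 1996.

\bibitem[Po]{Po} B. Poizat, \emph{Stable groups}, Mathematical Surveys and Monographs 87, American Mathematical Society, 2001.

\bibitem[Ra]{Ra} E. Rabinovich, \emph{Definability of a field in sufficiently rich incidence systems}, QMW Maths Notes 14, Queen Mary and Westfield College, London, 1993.

\bibitem[Si]{Si} P. Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\end{thebibliography}

\end{document}
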